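\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\Gl}{Gl}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vol}{\mathit{vol}}

\begin{document}

\title[The freeness criterion for invariant forms]
{A Short Proof of the Freeness Criterion for Invariant Differential Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartmann and Shepler proved a Saito criterion for the 1-forms invariant under a
finite reflection group in arbitrary characteristic. We derive it from one
congruence and Cramer's rule, quoting no result from invariant theory. The proof
applies to every finite linear group over every field. Their theorems on twisted
wedge products and on relative invariants follow from the same computation.
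\end{abstract}

\maketitle

\section{Introduction}

A basis of the invariant 1-forms of a reflection group can be recognized by how
its determinant vanishes along the reflecting hyperplanes. This note gives a
short proof of that fact, including the case in which the group contains
transvections.

Let $V$ be a vector space of dimension $n\geq1$ over a field $\F$, and let
$G\leq\Gl(V)$ be finite. The group acts on $V^*$ by $gz=z\circ g^{-1}$. It
therefore acts on the polynomial ring $\F[V]=S(V^*)$, on its field of fractions
$\F(V)$, and on the differential forms
$$
 \Om=\bigoplus_k\Om^k,\qquad \Om^k=\F[V]\otimes\Lambda^k(V^*).
$$
We write $\vol=dz_1\wedge\cdots\wedge dz_n$ for a basis $z_i$ of $V^*$, and
$\doteq$ for equality up to a factor in $\F^\times$.

For a complex reflection group, Solomon \cite{Solomon} proved that $\Om^G$ is a
free exterior algebra over $\F[V]^G$. Orlik and Solomon \cite{OS} gave a
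determinantal test for generators, analogous to Saito's criterion \cite{Saito}.
Transvections change both statements (see Hartmann \cite{Hartmann} for the
first). Hartmann and Shepler \cite[Theorem~7]{HS} found the correct test for
reflection groups: invariant 1-forms $\om_1,\ldots,\om_n$ are a basis of
$(\Om^1)^G$ over $\F[V]^G$ if
$$
 \om_1\wedge\cdots\wedge\om_n\doteq Q(\tilde\A)\,Q_{\det}\,\vol .
$$
Here $Q(\tilde\A)$ and $Q_{\det}$ are explicit products of linear forms, recalled
in Section~\ref{free}.

Their proof obtains the two factors separately. A computation with multi-indexed
coefficients shows that $Q(\tilde\A)$ divides the wedge product. They then use
the invariance of $Q(\tilde\A)$ to apply to the quotient the theorem of Stanley
\cite{Stanley} and Nakajima \cite{Nakajima} on relative invariants, which yields
$Q_{\det}$. The last step is Cramer's rule, together with the fact that
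$(\Om^1)^G$ has rank $n$. Hanson and Shepler \cite[Theorem~3.2]{HaS} extended the
criterion, for homogeneous forms, to all finite groups and all characteristics.
They also proved its converse, which we do not discuss. Their argument combines
the one-hyperplane case from \cite{HS} with the Jacobian criterion of Broer and
Chuai \cite[Theorem~3]{BC}, which rests on ramification theory and reflexive
modules. See \cite{Elmer,HaS2} for recent uses of these criteria.

We keep the outline of \cite{HS}, namely divisibility followed by Cramer's rule,
but obtain both factors from a single coefficient of each form. Regard an
invariant 1-form $\om$ as an equivariant map $V\to\F[V]$, and evaluate it at a
suitable vector $v$ outside a reflecting hyperplane. A diagonalizable reflection
forces $\om(v)$ to vanish along the hyperplane to the order prescribed by
$Q_{\det}$. For a transvection $t$, the difference $t(\om(v))-\om(v)=\om(tv-v)$
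vanishes to at least one order more, and this accounts for $Q(\tilde\A)$. The
Stanley--Nakajima theorem, the invariance of $Q(\tilde\A)$, the rank computation
and the multi-indices are then unnecessary.

The individual ingredients are familiar. Lemma~\ref{congruence}(a) is the usual
action of an inertia group on the powers of a prime (compare
\cite[Chapter~IV]{Serre}), and part (b) is the elementary step in Stanley's
argument. The identity for $\om(tv-v)$ appears in coordinates in the proof of
\cite[Lemma~4]{HS}. The simplification comes from applying them in this order,
to this coefficient.

Sections~\ref{setup} and~\ref{free} contain the complete proof of the criterion,
Theorem~\ref{criterion}. In Sections~\ref{algebra} and~\ref{chi} we deduce the
two companion theorems of \cite{HS}.

\medskip
{\bf Note:} Characteristic $2$ is allowed throughout, and forms need not be
homogeneous. Only Section~\ref{algebra} assumes that $G$ is generated by
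reflections.

\section{Reflections about one hyperplane}\label{setup}

Let $H=\ker l$ be a hyperplane in $V$, and let $G_H$ be the subgroup of $G$
fixing each vector of $H$. Every $g\in G_H$ has the form
$$
 gx=x+l(x)\,\alpha_g,\qquad\text{with}\qquad \det g=1+l(\alpha_g).
$$
If $g\neq1$, it is a {\bf reflection} with {\bf root vector} $\alpha_g$. It is a
{\bf transvection} if $\det g=1$, that is, if $\alpha_g\in H$. Otherwise it is
diagonalizable, and $\alpha_g\notin H$ is an eigenvector with eigenvalue
$\det g$.

Let $T_H\subseteq H$ be the span of the root vectors of the transvections in
$G_H$, and put
$$
 b=b_H:=\dim T_H,\qquad e=e_H:=|\det(G_H)|.
$$
The finite group $\det(G_H)\leq\F^\times$ is cyclic. Choose $s=s_H\in G_H$ whose
determinant $\lambda$ generates it, taking $s=1$ if $e=1$. Then choose $v\in V$
with
$$
 sv=\lambda v,\qquad l(v)=1.
$$
A transvection $t\in G_H$ has root vector $\alpha_t=tv-v$.

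\begin{lemma}\label{congruence}
Let $f\in\F[V]$.
\begin{enumerate}
\item[(a)] If $g\in G_H$ and $l^k$ divides $f$, then
$gf\equiv\det(g)^{-k}f \pmod{l^{k+1}}$.
\item[(b)] If $sf=\lambda^{-c}f$ with $0\leq c<e$, then $l^c$ divides $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $gl=\det(g)^{-1}l$. Since $g$ fixes $H$ pointwise, it acts trivially on
$\F[V]/(l)=\F[H]$. This gives (a). For (b), assume $f\neq0$ and take $k$ maximal
in (a). Then $\lambda^{-c}=\lambda^{-k}$, so $k\equiv c\pmod e$ and $k\geq c$.
\end{proof}

A 1-form $\om=\sum u_j\,dz_j$ defines a linear map $V\to\F[V]$ by
$\om(x)=\sum z_j(x)\,u_j$. Since $g(\om(x))=(g\om)(gx)$, a form fixed by $g$
satisfies $g(\om(x))=\om(gx)$.

\begin{lemma}\label{key}
Let $\om$ be a $G_H$-invariant $1$-form. Then $l^{e-1}$ divides $\om(v)$, and
$l^e$ divides $\om(x)$ for every $x\in T_H$.
\end{lemma}

\begin{proof}
Put $f=\om(v)$. Then $sf=\om(sv)=\lambda^{-(e-1)}f$, so $l^{e-1}$ divides $f$ by
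Lemma~\ref{congruence}(b). For a transvection $t\in G_H$,
Lemma~\ref{congruence}(a) with $k=e-1$ now gives
$$
 \om(\alpha_t)=\om(tv-v)=tf-f\equiv0\pmod{l^e}.
$$
The vectors $\alpha_t$ span $T_H$.
\end{proof}

\section{The freeness criterion}\label{free}

Let $\A$ be the set of hyperplanes $H=\ker l_H$ with $G_H\neq1$. As in \cite{HS},
set
$$
 Q(\tilde\A):=\prod_{H\in\A}l_H^{\,e_Hb_H},\qquad
 Q_{\det}:=\prod_{H\in\A}l_H^{\,e_H-1}.
$$

\begin{theorem}\label{criterion}
Let $G\leq\Gl(V)$ be a finite group. If $\om_1,\ldots,\om_n\in(\Om^1)^G$ satisfy
$$
 \om_1\wedge\cdots\wedge\om_n\doteq Q(\tilde\A)\,Q_{\det}\,\vol,
$$
then $(\Om^1)^G$ is a free $\F[V]^G$-module with basis $\om_1,\ldots,\om_n$.
\end{theorem}

\begin{proof}
Let $\eta_1,\ldots,\eta_n$ be any invariant 1-forms. For each basis
$v_1,\ldots,v_n$ of $V$,
$$
 \eta_1\wedge\cdots\wedge\eta_n\doteq\det\bigl(\eta_i(v_j)\bigr)\,\vol .
$$
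Given $H\in\A$, take a basis containing $v$ and a basis of $T_H$. By
Lemma~\ref{key}, one column of the matrix is divisible by $l^{e-1}$ and $b$ other
columns are divisible by $l^e$. The $l_H$ are pairwise coprime, so
$Q(\tilde\A)\,Q_{\det}$ divides $\eta_1\wedge\cdots\wedge\eta_n$.

The $\om_i$ have nonzero wedge product, so they are a basis of $\F(V)\otimes V^*$
over $\F(V)$. Any $\om\in(\Om^1)^G$ can thus be written uniquely as
$\sum h_i\om_i$ with $h_i\in\F(V)$. By uniqueness, each $h_i$ is invariant.
Replacing $\om_i$ by $\om$ in $\om_1\wedge\cdots\wedge\om_n$ multiplies this
product by $h_i$, and the result is still divisible by $Q(\tilde\A)\,Q_{\det}$.
Hence $h_i$ is a polynomial.
\end{proof}

\section{The twisted exterior algebra}\label{algebra}

In this section, $G$ is generated by reflections and $T_H=H$ for every $H\in\A$.
Put
$$
 \delta:=\prod_{H\in\A}l_H^{\,e_H},\qquad\text{so that}\qquad
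 Q(\tilde\A)=\delta^{n-1}.
$$
Since $G_{gH}=gG_Hg^{-1}$, each $g\in G$ multiplies $\delta$ by a scalar. For a
reflection $g$ about $H$, this scalar is $\det(g)^{-e_H}=1$ by
Lemma~\ref{congruence}(a). So $\delta$ is invariant.

\begin{lemma}\label{higher}
Let $\mu\in(\Om^k)^G$ and $\nu\in(\Om^m)^G$ with $k,m\geq1$. Then $Q_{\det}$
divides $\mu$, and $\delta$ divides $\mu\wedge\nu$.
\end{lemma}

\begin{proof}
Fix $H\in\A$, and use a basis of $H$ followed by $v$ as a basis of $V$. Each
coefficient of $\mu$ is a value $\mu(x_1,\ldots,x_{k-1},y)$ with all $x_i\in H$,
and with $y\in H$ or $y=v$. The 1-form $\mu(x_1,\ldots,x_{k-1},\,\cdot\,)$ is
$G_H$-invariant because $G_H$ fixes the $x_i$. Lemma~\ref{key} therefore gives
$$
 \mu\in l^e\,\Om^k+l^{e-1}\,dl\wedge\Om^{k-1},
$$
and likewise for $\nu$. As $dl\wedge dl=0$, both claims follow.
\end{proof}

For invariant forms of positive exterior degree we may now define
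$\mu\curlywedge\nu:=(\mu\wedge\nu)/\delta\in\Om^G$. Invariant polynomials act by
ordinary multiplication. This associative product is the twisted wedge product of
\cite{HS}, modeled on that of Shepler \cite{Shepler}. Write
$\om_I=\om_{i_1}\curlywedge\cdots\curlywedge\om_{i_k}$ for
$I=\{i_1<\cdots<i_k\}\subseteq[n]=\{1,\ldots,n\}$, and $\om_\varnothing=1$.

The next result is \cite[Theorem~10]{HS}; see also \cite[Section~4]{HaS}. The
statement in \cite{HS} assumes that $\F[V]^G$ is a polynomial algebra. By Serre's
theorem \cite[Theorem~7.2.1]{Benson}, such a group is generated by reflections,
so that case is included.

\begin{theorem}\label{exterior}
Let $G$ be a finite reflection group with $T_H=H$ for all $H\in\A$, and let
$\om_1,\ldots,\om_n$ be as in Theorem~\ref{criterion}. Then the $\om_I$ are a
basis of $\Om^G$ over $\F[V]^G$. That is, $(\Om^G,\curlywedge)$ is the free
exterior $\F[V]^G$-algebra on $\om_1,\ldots,\om_n$.
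\end{theorem}

\begin{proof}
By hypothesis, $\om_{[n]}\doteq Q_{\det}\,\vol$. For $k\geq1$, the $\om_I$ with
$|I|=k$ are an invariant basis of $\F(V)\otimes\Lambda^k(V^*)$ over $\F(V)$. So
each $\mu\in(\Om^k)^G$ is uniquely $\sum h_I\om_I$, and the $h_I\in\F(V)$ are
invariant. Now
$$
 h_I\,Q_{\det}\,\vol\doteq\mu\curlywedge\om_{[n]\setminus I}\in(\Om^n)^G,
$$
and the right side is divisible by $Q_{\det}$ by Lemma~\ref{higher}. Hence $h_I$
is a polynomial.
\end{proof}

\section{Relative invariants}\label{chi}

Let $G$ again be any finite subgroup of $\Gl(V)$, and let $\chi:G\to\F^\times$ be
a character. Write $(\Om^1)^G_\chi$ for the module of 1-forms with
$g\om=\chi(g)\om$ for all $g\in G$. Since $s_H$ has order $e_H$, there is a unique
integer $a_H(\chi)$ with $0\leq a_H(\chi)<e_H$ and
$\chi(s_H)=\det(s_H)^{-a_H(\chi)}$. Set
$$
 Q_\chi:=\prod_{H\in\A}l_H^{\,a_H(\chi)},\qquad
 Q(\tilde\A_\chi):=\prod_{H\in\A,\ \chi(s_H)=1}l_H^{\,e_Hb_H}.
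$$
For reflection groups, the following is \cite[Theorem~20]{HS}.

\begin{theorem}
If $\om_1,\ldots,\om_n\in(\Om^1)^G_\chi$ satisfy
$$
 \om_1\wedge\cdots\wedge\om_n\doteq
 Q(\tilde\A_\chi)\,Q_\chi^{\,n-1}\,Q_{\chi\det}\,\vol,
$$
then $(\Om^1)^G_\chi$ is a free $\F[V]^G$-module with basis $\om_1,\ldots,\om_n$.
\end{theorem}

\begin{proof}
We first show that the displayed polynomial divides the wedge product of any $n$
forms in $(\Om^1)^G_\chi$. Fix $H\in\A$, and put $a=a_H(\chi)$ and
$c=a_H(\chi\det)$.

Suppose $\chi(s)\neq1$, so that the required exponent of $l$ is $(n-1)a+c$. Each
$\om\in(\Om^1)^G_\chi$ satisfies $s(\om(x))=\chi(s)\,\om(sx)$. By
Lemma~\ref{congruence}(b), $l^a$ divides $\om(x)$ for $x\in H$, and $l^c$ divides
$\om(v)$. Computing the determinant in a basis of $H$ followed by $v$ gives the
claim.

Suppose $\chi(s)=1$, so that the required exponent is $eb+e-1$. A transvection in
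$G$ has order $p=\operatorname{char}\F$, and $\F^\times$ has no element of order
$p$. Hence $\chi$ is trivial on $G_H$, which is generated by $s$ and
transvections. The forms are thus $G_H$-invariant, and Lemma~\ref{key} gives the
claim as in Theorem~\ref{criterion}.

Finally, write $\om\in(\Om^1)^G_\chi$ uniquely as $\sum h_i\om_i$ with
$h_i\in\F(V)$. The $h_i$ are invariant because $\om$ and the $\om_i$ transform by
the same character. Replacing $\om_i$ by $\om$ in the wedge product shows, as
before, that $h_i$ is a polynomial.
\end{proof}

\end{document}
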